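\documentclass[11pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
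\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{The optimal dimension for embeddings and immersions up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\ge1$ and let $\alpha(n)$ be the number of ones in the binary expansion of $n$. We show that the least dimension of a Euclidean space in which all $r$-connected $n$-dimensional complexes embed up to homotopy is $2n-\max\{r,\lceil r\alpha(n)/(r+1)\rceil\}$ when $n$ is divisible by a power of two exceeding $8\alpha(n)^2$. For almost all $n$ the same formula holds with an error $O(\log\log n)$. For all $n\ge r+3$ it is a lower bound.
\end{abstract}

\section{Introduction}

\begin{definition}
A finite complex $K$ \emph{embeds up to homotopy} in $\R^m$ if it is homotopy equivalent to a compact subpolyhedron of $\R^m$.
\end{definition}

\begin{definition}
The complex $K$ \emph{immerses up to homotopy} in $\R^m$ if it is homotopy equivalent to a compact smooth $m$-manifold that immerses in $\R^m$. Such a manifold is called a \emph{thickening} of $K$.
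\end{definition}

Passing to a regular neighbourhood shows that the first property implies the second.

\begin{definition}
Let $e_r(n)$ be the least $m$ such that every $r$-connected finite complex of dimension at most $n$ embeds up to homotopy in $\R^m$. Let $i_r(n)\le e_r(n)$ be the corresponding number for immersions.
\end{definition}

Hyperplane projection lowers the dimension of the target of an embedding, at the cost of singular points and double points. Sz\H{u}cs and Terpai \cite{SzT} describe, up to cobordism, the projections of immersions whose singularities are bounded. Here we allow no singularities, retain the homotopy type in place of the cobordism class, and ask how far the dimension can be lowered.

For closed manifolds the answer is governed by the number $\alpha(n)$ of ones in the binary expansion of $n$. Cohen \cite{Cohen} proved that every closed $n$-manifold immerses in $\R^{2n-\alpha(n)}$. The companion conjecture on embeddings in $\R^{2n-\alpha(n)+1}$ is unresolved in the literature; see \cite{CohenSurvey}.

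For complexes the basic result is the theorem of Stallings \cite{Stallings} and Wall \cite{WallIV}: \emph{if $\dim K\le n\le m-3$, then a $(2n-m+1)$-connected map from $K$ to a PL $m$-manifold is homotopic to a homotopy equivalence onto a subpolyhedron of dimension at most $n$.} It gives
\begin{equation}\label{eq:SW}
e_r(n)\le 2n-r\qquad\text{for } n\ge r+3 .
\end{equation}
Lower bounds from Steenrod operations go back to Peterson \cite{Peterson}. Cooke \cite{Cooke} treated complexes with few cells, and Habegger \cite{Habegger} found the obstruction one dimension below \eqref{eq:SW}. Connolly and Williams \cite{CW} and Klein \cite{KleinSphere} reduced the problem to a desuspension question for highly connected complexes. Recently Klein \cite{KleinMeta} gave a complete obstruction to Poincar\'e embeddings in the whole metastable range. These works identify the obstructions for a given complex. We know of no published result that improves \eqref{eq:SW} by an unbounded amount for all $r$-connected complexes at once.

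Below we obtain such an improvement together with a matching lower bound. Each block of $r+1$ binary ones of $n$ saves $r$ dimensions. In particular, for almost all $n$ the optimal dimension for simply connected complexes is $2n-(\frac14+o(1))\log_2n$, both for embeddings and for immersions. The proofs do not use Cohen's theorem.

\section{The numbers $e_r(n)$ and $i_r(n)$}

{\bf Notation:} Throughout, $r\ge1$ and
$$
c_r(a)=\max\Bigl\{r,\ a-\Bigl\lfloor \frac a{r+1}\Bigr\rfloor\Bigr\}=\max\Bigl\{r,\ \Bigl\lceil \frac{ra}{r+1}\Bigr\rceil\Bigr\}.
$$
Homology has coefficients in $\F$ unless indicated otherwise. We use $\infty$-categories, so limits and colimits are homotopy invariant. A spectrum is \emph{$a$-connective} if $\pi_i=0$ for $i<a$, and \emph{$a$-truncated} if $\pi_i=0$ for $i>a$.

A \emph{family} of spectra, or of pointed spaces, over a space $Y$ is a functor defined on $Y$. Its colimit is the \emph{Thom spectrum}, or \emph{Thom space}, and is denoted by $T$. The Thom space of a family of pointed spaces is its total space with the section collapsed. For a family $\G$ of spectra there is a natural \emph{assembly map}
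$$
T\,\Omega^\infty\G\longrightarrow\Omega^\infty\, T\G .
$$
To avoid questions of size, all spectra in families have countable homotopy groups.

\begin{theorem}\label{thm:main}
Let $n\ge r+3$.
\begin{enumerate}[a)]
\item We have $e_r(n)\ge 2n-c_r(\alpha(n))$. If $\alpha(n)>r$, then also $i_r(n)\ge 2n-c_r(\alpha(n))$.
\item Let $a\ge1$ and $n>8a^2$. If $\alpha(j)\ge a$ for all $j$ with $n-8a^2\le j\le n+a$, then $e_r(n)\le 2n-c_r(a)$.
\end{enumerate}
\end{theorem}

Part $b)$ rests on the following desuspension theorem, in which the dimension of the base is arbitrary.

\begin{theorem}\label{thm:assembly}
Let $q>r$ and $n>8q^2$, and put
$$
k=n-q,\qquad m=2n-q,\qquad t=\lfloor (q-1)/r\rfloor,\qquad w=q-1+t .
$$
Suppose that $\alpha(j)>w$ for all $j$ with $n-8q^2\le j\le n+q$. Then for every family $\G$ of $k$-connective spectra over an $r$-connected finite complex, the assembly map is surjective on $\pi_m$.
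\end{theorem}

Both theorems are proved in Section \ref{section:proofs}. We first record when the two bounds meet.

\begin{cor}
Fix $r\ge 1$.
\begin{enumerate}[a)]
\item If $n\ge r+3$ is divisible by a power of two exceeding $8\alpha(n)^2$, then
$$e_r(n)=2n-c_r(\alpha(n)).$$
If moreover $\alpha(n)>r$, then $i_r(n)=e_r(n)$.
\item For $n$ outside a set of density zero, both $e_r(n)$ and $i_r(n)$ equal
$$2n-\frac r{r+1}\,\alpha(n)+O(\log\log n).$$
\item If $n\ge r+3$ and $\alpha(n)\le r+1$, then $e_r(n)=2n-r$.
\end{enumerate}
\end{cor}

\begin{proof}
$a)$ If $2^e$ divides $n>0$ and $|j-n|<2^e$, then $\alpha(j)\ge\alpha(n)$. So Theorem \ref{thm:main} $b)$ applies with $a=\alpha(n)$.

$b)$ Let $2^{p-1}\le n<2^p$ and $e=\lceil3\log_2p\rceil$. Discard the $n$ within distance $8p^2$ of a multiple of $2^e$, and those with $\alpha(n)\le e+r$. Their proportion tends to zero. For the remaining $n$, every $j$ with $|j-n|\le8p^2$ has the same digits as $n$ apart from the last $e$. So Theorem \ref{thm:main} $b)$ applies with $a=\alpha(n)-e$.

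$c)$ Here $c_r(\alpha(n))=r$. Combine \eqref{eq:SW} with Theorem \ref{thm:main} $a)$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main} $a)$, Cohen's bound $2n-\alpha(n)$ fails for simply connected complexes whenever $n\ge4$ and $\alpha(n)\ge2$. Two questions are not settled here. We do not know whether the formula in part $a)$ of the Corollary holds for every $n\ge r+3$; for $n=2^p-1$, for example, our upper bound does not improve \eqref{eq:SW}. Nor do we prove the embedding conjecture for manifolds.
\end{remark}

\subsection{The geometric content of Theorem \ref{thm:assembly}}

Let $K$ be a connected finite complex of dimension at most $n$. Its \emph{dualizing spectrum} (see \cite{KleinDual} and \cite[\S3]{KleinMeta}) is a family $D_K$ of $(-n)$-connective spectra over $K$ with a fundamental class $f\in\pi_0TD_K$. For every family $\mathcal F$, evaluation on $f$ and cap product with $f$ give equivalences
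\begin{equation}\label{eq:duality}
\Map(D_K,\mathcal F)\simeq T\mathcal F,\qquad \Map(\Sph,\mathcal F)\simeq T(D_K\wedge\mathcal F).
\end{equation}
Here $\Map$ is the spectrum of maps of families, and $\Sph$ is the constant family of sphere spectra.

The next proposition is close to the existence part of \cite[Theorem B]{KleinMeta}. We give a direct proof, which uses Browder's construction of a complement \cite{Browder} and the engulfing argument of Penrose, Whitehead and Zeeman \cite{PWZ}.

\begin{prop}\label{prop:geometry}
Let $K$ be simply connected, let $q\ge1$, $k=n-q\ge q+4$ and $m=2n-q$, and put $\G=\Sigma^mD_K$. If $f\in\pi_mT\G$ is in the image of the assembly map, then $K$ embeds up to homotopy in $\R^m$.
\end{prop}

\begin{proof}
Note that $\G$ is $k$-connective and that $m=2k+q\le3k-4$.

\emph{Desuspending $\G$.} Put $\X=\Omega^\infty\G$ and let $\tilde f\in\pi_mT\X$ lift $f$. By \eqref{eq:duality}, the stabilization of $\tilde f$ equals $\sigma_*f$ for a map $\sigma:\G\to\Sigma^\infty\X$, and $\sigma$ is a section of the counit. The counit has $2k$-connective fibre, so $\mathcal R=\cof\sigma$ is $2k$-connective.

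Let $\X'$ be the fibre of $\X\to\Omega^\infty\mathcal R$. It is a family of $(k-1)$-connected spaces, and $\X/\X'\to\Omega^\infty\mathcal R$ is $3k$-connected. It follows that $\Sigma^\infty\X'\to\G$ is $(3k-1)$-connected and that $\pi_m(T\X/T\X')\cong\pi_mT\mathcal R$. The image of $\tilde f$ in the last group is zero. By the Blakers--Massey theorem, $\tilde f$ lifts to $\pi_mT\X'$.

Let $A'\supset K$ be the total space of $\X'$. By \eqref{eq:duality},
$$H_i(A',K;\Z)\cong H^{m-i}(K;\Z)\qquad\text{for } i\le m+1 .$$
This group is free for $i=m$ and zero for $i=m+1$. Hence we can attach finitely many cells of dimensions $k,\dots,m$ to $K$ and obtain a complex $A$ with a map $A\to A'$ under $K$ that is an integral homology isomorphism through degree $m+1$. Then $\tilde f$ lifts to a map $\beta:S^m\to A/K$.

The fibres of the retraction $A\to K$ form a family $\mathcal T$ with a map $\Sigma^\infty\mathcal T\to\G$. This map is an integral homology isomorphism on Thom spectra. Since $K$ is simply connected and both families are bounded below, it is an equivalence. It takes $\beta$ to $f$.

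\emph{A highly connected manifold.} Regard $A\to K$ as a pair $(K,A)$, with cofibre $K/A\simeq\Sigma(A/K)$. By \eqref{eq:duality} it is a Poincar\'e pair of dimension $m+1$ with fundamental class $\Sigma\beta$. Put $C=(A/K)\cup_\beta e^{m+1}$. The homotopy pushout $K\cup_A(A/K)$ is contractible. So $K\cup_AC\simeq S^{m+1}$, and the collapse map to $K/A$ is $\pm\Sigma\beta$. By the five lemma $(C,A)$ is also a Poincar\'e pair.

The collapse $S^{m+1}\to C/A$ has degree one, so transversality gives a degree one normal map onto $(C,A)$. Both $C$ and $A$ are simply connected. By the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{WallBook} there is a compact $(m+1)$-manifold $P$ with $(P,\partial P)\simeq(C,A)$.

The manifold $P$ is $(k-1)$-connected. The map $K\to A\simeq\partial P$ is $(k-1)$-connected and is null-homotopic in $P$. Since $k-1\ge q+1=2n-m+1$, the Stallings--Wall theorem gives a subpolyhedron $X\subset\partial P$ with $X\simeq K$ and $\dim X\le n$, which is null-homotopic in $P$.

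\emph{Engulfing.} Extend the inclusion of $X$ to a PL map $g$ from the cone $CX$ to $P$. Choose $g$ in general position, embedding a collar of $X$, and with $g^{-1}(\partial P)=X$. Its singular set has dimension at most $q+1$. The union $D$ of the vertex and the segments joining it to the singular set is contractible, misses $X$, and has dimension at most $q+2<k$.

Thus $g(D)$ is null-homotopic in the interior of $P$. Since $q+3<k$, general position gives an embedded cone on $g(D)$ in the interior of $P$ that meets $g(CX)$ only in $g(D)$. The union $L$ of this cone and $g(CX)$ is homotopy equivalent to $CX/D$, so it is contractible. It has codimension at least $3$. A regular neighbourhood of $L$ in $P$ is therefore a contractible manifold with simply connected boundary. By the PL Poincar\'e theorem this boundary is $S^m$. It contains $X$ as a proper subpolyhedron, so $X$ embeds in $\R^m$.
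\end{proof}

\subsection{Complexes without small thickenings}

Let $N$ be an $m$-dimensional thickening of $K$. Let $z\in H_n(K)$, put $k=m-n$, and let $U\in H^k(N,\partial N)$ be dual to $z$. Since $N$ is parallelizable, all Steenrod operations of positive degree into $H^m(N,\partial N)$ vanish. The Cartan formula then gives
\begin{equation}\label{eq:Wu}
\langle x\cdot\Sq^{n-b}U,[N]\rangle=\langle\chi(\Sq^{n-b})x,z\rangle\qquad\text{for }x\in H^b(K),
\end{equation}
where $\chi$ is the conjugation of the Steenrod algebra.

For $n>b$ let $K_{n,b}$ be the $n$-skeleton of a finite type model of $K(\Z/2,b)$. It is $(b-1)$-connected. Let $\iota\in H^b(K_{n,b})$ be the fundamental class.

\begin{lemma}\label{lemma:chi}
If $\alpha(n)\le b<n$, then $\chi(\Sq^{n-b})\iota\ne0$. If $\alpha(n)=b\ge2$, there is $z\in H_n(K_{n,b})$ with $z\cap\iota=0$ and $\langle\chi(\Sq^{n-b})\iota,z\rangle=1$.
\end{lemma}

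\begin{proof}
It suffices to work in $K(\Z/2,b)$. For a class $x$ of degree one we have $\chi(\Sq)x=\sum_ix^{2^i}$. Since $n$ is a sum of exactly $b$ powers of two, $\chi(\Sq^{n-b})$ is nonzero on $x_1\cdots x_b\in H^b((\R P^\infty)^b)$. This proves the first assertion.

By Serre's theorem \cite{Serre}, $H^*K(\Z/2,b)$ is a polynomial algebra, $\iota$ is one of its generators, and $\chi(\Sq^{n-b})\iota$ is a sum of $2^e$-th powers of generators. A nonzero homogeneous sum of this kind lies in the ideal $(\iota)$ only if it equals some $\iota^{2^e}$. In that case $\alpha(n)=\alpha(b)<b$. So if $\alpha(n)=b$, some linear functional $z$ vanishes on the ideal and not on $\chi(\Sq^{n-b})\iota$.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose $\alpha(n_i)=b_i\ge2$ for $i=1,\dots,s$. Put $n=\sum n_i$ and $b=\sum b_i$. Then $K=\prod K_{n_i,b_i}$ does not immerse up to homotopy in $\R^{2n-b+s-1}$.
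\end{prop}

\begin{proof}
Let $\iota_i$ and $z_i$ be the classes of Lemma \ref{lemma:chi} on the factors. Put $x=\iota_1\cdots\iota_s$ and $z=z_1\times\dots\times z_s$, so that $\langle\chi(\Sq^{n-b})x,z\rangle=1$.

Write $H=H\F$, and let $\otimes$ be the smash product over $H$. The class $\iota_i$ is a map of constant families $H\to\Sigma^{b_i}H$ over the $i$-th factor. Let $\epsilon_i:\M_i\to H$ be its fibre. Since $z_i\cap\iota_i=0$, the class $z_i$ lifts to $\pi_{n_i}T\M_i$. Hence $z$ lifts along $\epsilon=\bigotimes\epsilon_i$ to $\pi_nT\M$, where $\M=\bigotimes\M_i$ is the external product over $K$.

Let $u$ generate $H^1(BC_2)$. There is a fibre sequence of $H$-modules with $C_2$-action
$$\Sigma^{-1}H\xrightarrow{\ u\ }H\xrightarrow{\ \nu\ }H[C_2].$$
Let $C_2$ switch the factors of $\M_i\otimes\M_i$. The null-homotopy of $\iota_i\epsilon_i\otimes\epsilon_i$ is adjoint to an equivariant null-homotopy of
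$$\nu\,\iota_i\,(\epsilon_i\otimes\epsilon_i):\M_i\otimes\M_i\to\Sigma^{b_i}H[C_2],$$
because the target is coinduced. So there is an equivariant map $y_i:\M_i\otimes\M_i\to\Sigma^{b_i-1}H$ with $u\,y_i=\iota_i(\epsilon_i\otimes\epsilon_i)$. The product $y$ of the $y_i$ satisfies $u^sy=x\,(\epsilon\otimes\epsilon)$.

Suppose that $N$ is a thickening of $K$ of dimension $n+k$, with $k=n-b+s-1$. By Poincar\'e duality with coefficients in $\M$, the dual $U$ of $z$ lifts to $\tilde U\in H^k(N,\partial N;\M)$. The equivariant cup square $\tilde U\otimes\tilde U$ lies in the Borel cohomology $H^{2k}_{C_2}(N,\partial N;\M\otimes\M)$. The map $\epsilon\otimes\epsilon$ takes it to $\sum_j\Sq^jU\cdot u^{k-j}$, by the definition of the Steenrod squares. Therefore
$$
x\sum_j\Sq^jU\cdot u^{k-j}=u^s\,y(\tilde U\otimes\tilde U)\quad\text{in } H^*(N,\partial N)[u].
$$
The coefficient of $u^{s-1}$ gives $x\cdot\Sq^{n-b}U=0$, contradicting \eqref{eq:Wu}.
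\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:assembly}}\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:assembly}]
$a)$ Suppose first that $\alpha(n)>r$, and put $s=\lfloor\alpha(n)/(r+1)\rfloor$. Divide the binary ones of $n$ into $s$ groups, each of size at least $r+1$, and let $n_1,\dots,n_s$ be the sums of the groups. The complex of Proposition \ref{prop:lower} is $r$-connected, so
$$i_r(n)\ge2n-\alpha(n)+s=2n-c_r(\alpha(n)).$$

Now let $\alpha(n)\le r$, and suppose that $K_{n,r+1}$ has a thickening $N\subset\R^{2n-r-1}$. Then $k=n-r-1>0$. By Lemma \ref{lemma:chi} and \eqref{eq:Wu}, some $U\in H^k(N,\partial N)$ has $U^2=\Sq^kU\ne0$. But $H^k(N,\partial N)\to H^k(N)$ factors through $H^k(\R^{2n-r-1})=0$, so $U^2=0$. Hence $e_r(n)\ge2n-r$.

$b)$ Put $q=c_r(a)$. If $q=r$, use \eqref{eq:SW}. Otherwise write $a=s(r+1)+\rho$ with $0\le\rho\le r$, so that $q=sr+\rho\le a$. The number $w$ of Theorem \ref{thm:assembly} is $a-1$ if $\rho>0$ and $a-2$ if $\rho=0$. Thus Theorem \ref{thm:assembly} applies to $\Sigma^mD_K$ for every $r$-connected $K$ of dimension at most $n$. Since $n-q\ge q+4$, Proposition \ref{prop:geometry} completes the proof.
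\end{proof}

To prove Theorem \ref{thm:assembly}, we regard the obstruction as a natural transformation and show that every natural transformation of its type vanishes.

We write $\Nat$ for the spectrum of natural transformations between spectrum-valued functors. Connectivity and truncation of functors are meant objectwise. A functor to abelian groups is regarded as a functor to Eilenberg--MacLane spectra, and $\Ext^i=\pi_{-i}\Nat$. If a functor $L$ is left adjoint to $R$, then
\begin{equation}\label{eq:adj}
\Nat(\Phi,P\circ L)\simeq\Nat(\Phi\circ R,P).
\end{equation}

Let $\A$ be the category of $(r+1)$-connective spectra with finitely generated homotopy groups. For $F\in\A$ put $h_j(F)=H_j(\Omega^\infty F)$. The cross effect $\cro_pP(F_1,\dots,F_p)$ of a functor $P$ on $\A$ is the summand of $P(F_1\oplus\dots\oplus F_p)$ on which all the maps that kill one $F_i$ vanish.

\begin{definition}
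A functor $P$ from $\A$ to abelian groups has \emph{weight at most $w$} if $\cro_pP(F_1,\dots,F_p)=0$ whenever each $F_i$ is $a_i$-connective and $a_1+\dots+a_p>w$.
\end{definition}

The binary expansion enters through the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lemma:vanishing}
Let $P$ have weight at most $w$, where $w\ge r$. If $\alpha(j),\dots,\alpha(j+s)$ all exceed $w$, then $\Ext^i(h_j,P)=0$ for $i\le s$.
\end{lemma}

We also need a standard truncation of filtered objects, namely the one given by the Beilinson $t$-structure. We say that $X$ has \emph{layers} $L_0,\dots,L_p$ if there are maps $0=X_{p+1}\to\dots\to X_0=X$ with $\cof(X_{i+1}\to X_i)=L_i$.

\begin{lemma}\label{lemma:stairs}
If a spectrum-valued functor $X$ has layers $L_0,\dots,L_p$, then for every $d$ there is a cofibre sequence $X'\to X\to X''$ in which $X'$ has layers $\tau_{\ge d-i}L_i$ and $X''$ has layers $\tau_{<d-i}L_i$.
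\end{lemma}

\begin{proof}
By induction on $p$ there is such a sequence $X_1'\to X_1\to X_1''$ for $d-1$. Then $X_1''$ is $(d-2)$-truncated. So the attaching map $\Sigma^{-1}\tau_{\ge d}L_0\to X_1$ lifts to $X_1'$. Take for $X'$ the cofibre of the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assembly}]
We have $1\le t\le q-1$, $q\le w\le2q-2$ and $m=2k+q\le3k-2$.

\emph{The obstruction.} Let $\G$ be a family of $k$-connective spectra over $Y$. Put $E=T\G$ and
$$
W=\cof\bigl(T(\G\wedge\G)\to E\wedge E\bigr),\qquad Z=W_{hC_2}.
$$
Here the map is induced by the diagonal of $Y$, and $C_2$ switches the factors. Both $W$ and $Z$ are $2k$-connective.

For a $k$-connective spectrum $X$, the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ (see \cite{AK}) provides a natural map $\Sigma^\infty\Omega^\infty X\to P_2X$ with $3k$-connective fibre, and a natural cofibre sequence $(X\wedge X)_{hC_2}\to P_2X\to X$. The cofibre of $T(P_2\G)\to P_2E$ is therefore $Z$. If $C$ is the cofibre of the assembly map, we obtain natural maps
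$$
\theta:\ \Sigma^\infty\Omega^\infty E\longrightarrow\Sigma^\infty C\longrightarrow Z,
$$
the second of which is an isomorphism on $\pi_i$ for $i<3k$. In particular $C$ is $(2k-1)$-connected. By the Blakers--Massey and Freudenthal theorems, a map $f:S^m\to\Omega^\infty E$ lifts along the assembly map if the class $\theta(f)=\theta\circ\Sigma^\infty f\in\pi_mZ$ vanishes.

Replacing $\G$ by $\tau_{\le k+w}\G$ does not change $\pi_mZ$, since $w\ge q$. So we may work in the following category $\mathcal C$. Let $\B$ be the category of spectra with countable homotopy groups concentrated in degrees $k,\dots,k+w$. An object of $\mathcal C$ is a pair $(Y,\G)$, where $Y$ is a pointed $r$-connected space of finite type and $\G$ is a family over $Y$ with values in $\B$. A morphism is a pointed map $\varphi:Y\to Y'$ together with a map $\G\to\varphi^*\G'$. From now on $E$ and $Z$ are functors on $\mathcal C$.

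The functor
$$
L:\mathcal C\to\A\times\B,\qquad L(Y,\G)=(\Sigma^\infty Y,\ \tau_{\le k+w}E),
$$
has a right adjoint $R$. It sends $(F,G)$ to the space $\Omega^\infty F$ with the constant family $G$. Call an abelian group valued functor on $\mathcal C$ \emph{small} if it has the form $P\circ L$, where $P(-,G)$ has weight at most $w$ for every $G\in\B$.

\begin{claim}\label{claim:ext}
Let $V$ be a functor from $\B$ to $\F$-vector spaces, and let $\Phi(Y,\G)=H_j(Y)\otimes V(\G_*)$, where $\G_*$ is the value of $\G$ at the base point. If $n-8q^2\le j\le j+s\le n+q$, then $\Ext^i(\Phi,P\circ L)=0$ for all $i\le s$ and every small $P\circ L$.
\end{claim}

Indeed, by \eqref{eq:adj} we have $\Nat(\Phi,P\circ L)\simeq\Nat(\Phi\circ R,P)$, and $\Phi R(F,G)=h_j(F)\otimes V(G)$. Written as an end over $\B$, this spectrum is a limit of products of spectra $\Nat(h_j,P(-,G))$. These are $(-s-1)$-truncated by Lemma \ref{lemma:vanishing}, and hence so is the limit.

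\begin{claim}\label{claim:target}
There is a natural map $Z\to Z''$ that is an isomorphism on $\pi_m$, where $Z''$ is a finite extension of functors $\Sigma^iQ$ with $Q$ small and $i\le m+t$.
\end{claim}

To see this, define $C_2$-equivariant families over $Y\times Y$ as follows. Let $\N_0$ be the external smash square of $\G$. Let $\N_{s+1}$ be the fibre of the canonical map from $\N_s$ to the constant family $T\N_s$. Since $Y\times Y$ is $r$-connected, $\N_s$ is $(2k+rs)$-connective.

Put $F=\Sigma^\infty Y$ and
$$J(F)=\fib\bigl((\Sph\oplus F)^{\wedge2}\to\Sph\bigr)=\fib\bigl(\Sigma^\infty_+(Y\times Y)\to\Sph\bigr).$$
On Thom spectra the canonical map is a section of the projection $(Y\times Y)_+\wedge T\N_s\to T\N_s$. Hence $T\N_{s+1}\simeq\Sigma^{-1}J(F)\wedge T\N_s$, and so
$$T\N_s\simeq\Sigma^{-s}J(F)^{\wedge s}\wedge E\wedge E .$$

Let $\Delta$ be the diagonal of $Y$. Put $X_s=T(\Delta^*\N_s)$ for $s\ge1$, and
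$$X_0=\Sigma^{-1}W=\fib\bigl(T(\Delta^*\N_0)\to E\wedge E\bigr).$$
The map defining $X_0$ factors as $T(\Delta^*\N_0)\to Y_+\wedge E\wedge E\to E\wedge E$, and the first of these two maps has fibre $X_1$. We obtain a natural tower $\dots\to X_1\to X_0$ with
$$
\cof(X_{s+1}\to X_s)\simeq\Sigma^{-s}B_s(F)\wedge E\wedge E,
$$
where $B_0(F)=F$ and $B_s(F)=(\Sph\oplus F)\wedge J(F)^{\wedge s}$ for $s\ge1$.

Since $r(t+1)\ge q$, the functor $\Sigma(X_{t+1})_{hC_2}$ is $(m+1)$-connective. So its map to $Z$ has a cofibre with the same $\pi_m$ as $Z$. This cofibre has layers
$$
\Lambda_s=\Sigma^{1-s}\bigl(B_s(F)\wedge E\wedge E\bigr)_{hC_2},\qquad 0\le s\le t .
$$
Apply Lemma \ref{lemma:stairs} to it with $d=m+t+1$. We get a quotient $Z''$ with layers $\tau_{\le m+t-s}\Lambda_s$. The discarded part is $(m+1)$-connective, so $\pi_mZ\cong\pi_mZ''$.

The homotopy groups of the layers of $Z''$ are the groups $\pi_i(B_s(F)\wedge E\wedge E)_{hC_2}$ with $i\le m+t-1=2k+w$. They are unchanged when $E$ is replaced by $\tau_{\le k+w}E$. Moreover, $\cro_pB_s(F_1,\dots,F_p)$ is a sum of smash products in which every $F_i$ occurs. It is thus $(a_1+\dots+a_p)$-connective if each $F_i$ is $a_i$-connective. Hence these groups are small functors, and Claim \ref{claim:target} follows.

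\emph{Reduction modulo a power of two.} Put
$$N=w+2,\qquad \ell=2N(w+1)\le8q^2-4q,\qquad E'=\tau_{\ge m-\ell}E .$$
The counit $\Sigma^\infty\Omega^\infty E'\to E'$ has $2(m-\ell)$-connective fibre, and $2(m-\ell)>m+t$. So $\theta$ induces a natural map of spectra
$$\theta':E'\to\tau_{\le m+t}Z$$
whose effect on $\pi_m$ is $f\mapsto\theta(f)$.

\begin{claim}\label{claim:torsion}
We have $2^N\theta'=0$ as a natural transformation.
\end{claim}

Multiplication by $-1$ on $\G$ is an automorphism of the identity functor of $\mathcal C$. It acts on $E'$ as $-1$. It acts on $W$ by smashing with the equivariant map $(-1)\wedge(-1):\Sph\to\Sph$, which we write as $1+v$. By naturality $(1+v)\theta'=-\theta'$, and so $v^N\theta'=(-2)^N\theta'$.

The map $v$ is null after forgetting the action. It therefore factors through the cofibre $S^\sigma$ of $C_{2+}\to S^0$, where $\sigma$ is the sign representation. Thus $v^N:Z\to Z$ factors through $(S^{N\sigma}\wedge W)_{hC_2}$. This functor is $(2k+N)$-connective, and $2k+N=m+t+1$. So $v^N$ vanishes on $\tau_{\le m+t}Z$, which proves Claim \ref{claim:torsion}.

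\emph{Conclusion.} By Claim \ref{claim:torsion}, $\theta'$ extends over the cofibre $E'/2^N$ of multiplication by $2^N$. Composing with the map to the $(m+t)$-truncated functor $Z''$, we obtain
$$\theta'':E'/2^N\to Z''.$$

The family $\G/2^N$ has $N$ layers $\G/2$. Filter each of them by the Postnikov tower of $\G$, and note that the mod $2$ reduction of an Eilenberg--MacLane spectrum has two homotopy groups, both $\F$-vector spaces. This gives $\ell$ natural layers of $\G/2^N$. Each is an $\F$-vector space placed in a degree $k+b$ with $0\le b\le w+1$. These local systems are constant, since $Y$ is simply connected. Hence $E/2^N$ has $\ell$ layers, and the group $\pi_{m'}$ of each layer has the form
$$H_j(Y)\otimes V(\G_*),\qquad j=m'-k-b .$$

Lemma \ref{lemma:stairs}, with $d=m$, gives a map $X'\to E/2^N$ that is surjective on $\pi_m$. The functor $X'$ is $(m-\ell+1)$-connective. The cofibre of $E'/2^N\to E/2^N$ is $(m-\ell)$-truncated. So our map lifts to a map $X'\to E'/2^N$, which is again surjective on $\pi_m$.

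We show that every natural map $X'\to Z''$ is null. By Claim \ref{claim:target} it suffices to check that
$$\Ext^i\bigl(H_j(Y)\otimes V(\G_*),\,Q\bigr)=0\qquad\text{for } i\le s:=m+t-m',$$
where $Q$ is small, $m-\ell<m'\le m+t$ and $j=m'-k-b$. In this range
$$j\ge n-\ell-w\ge n-8q^2\qquad\text{and}\qquad j+s=n+t-b\le n+q,$$
so Claim \ref{claim:ext} applies.

It follows that $\theta''$ vanishes on $\pi_m$. Since $\pi_mZ\cong\pi_mZ''$, we get $\theta(f)=0$ for every $f\in\pi_mE$.
\end{proof}

\section{Appendix: The proof of Lemma \ref{lemma:vanishing}}

The reduction to multi-additive functors below is the standard one in functor homology. Compare Pirashvili's vanishing lemma and its use in \cite{FLS}.

For a functor $\Phi$ from $\A$ to spectra with $\Phi(0)=0$, put
$$
\partial\Phi(F)=\operatorname*{colim}_p\ \Sigma^{-p}\,\bigl|\Phi(F\otimes S^p_\bullet)\bigr| .
$$
Here $S^p_\bullet$ is the $p$-th smash power of the simplicial circle. For a finite pointed set $S$, the spectrum $F\otimes S$ is the sum of copies of $F$ indexed by $S\setminus\{*\}$. The natural map $\Phi\to\partial\Phi$ is an equivalence if $\Phi$ preserves finite sums.

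For $j>0$ the spectrum $\partial h_j(F)$ depends only on the graded commutative algebra $A=H_*(\Omega^\infty F)$. It is the part of internal degree $j$ in the stabilized iterated bar construction of $A$. We denote it by $\partial_jA$. It is a connective $H\F$-module, and it has the following two properties.
\begin{enumerate}[(i)]
\item If $A$ is free over a subalgebra $A_0$, then $\partial_jA_0\to\partial_jA\to\partial_j(A\otimes_{A_0}\F)$ is a cofibre sequence.

Indeed, the $p$-fold bar constructions form a derived relative tensor product, and their augmentation ideals are $p$-connective. So their reduced parts form a cofibre sequence up to $2p$-connective terms. In particular $\partial_j$ takes tensor products to sums.

\item For an exterior algebra $A$ on one generator of degree $d$, we have $\partial_jA=0$ unless $j=2^ed$ for some $e\ge 0$. In that case $\partial_jA$ is $(2^e-1)$-connective.

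Indeed, $\partial_{id}A$ is the stable derived functor of the exterior power $\Lambda^i$, evaluated at $\F$. If $i$ is not a power of two, choose $0<i'<i$ with $\binom i{i'}$ odd. Then $\Lambda^i$ is a retract of $\Lambda^{i'}\otimes\Lambda^{i-i'}$, whose stabilization vanishes. The connectivity follows from the d\'ecalage formula $L\Lambda^i(V[p])\simeq L\Gamma^i(V[p-1])[i]$; see \cite[I.4.3.2.1]{Illusie}.
\end{enumerate}

\begin{lemma}\label{lemma:Hopf}
Let $a\ge2$ and let $F\in\A$ be $a$-connective. The Hopf algebra kernel and cokernel of $H_*(\Omega^\infty\tau_{\ge a+1}F)\to H_*(\Omega^\infty F)$ are exterior algebras. The generators of the cokernel have degrees $d$ with $\alpha(d)\le a$. Those of the kernel have degrees $d$ with $\alpha(d+1)\le a$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{MM} about connected bicommutative Hopf algebras of finite type over $\F$. Such an algebra is free over each sub-Hopf algebra. It is primitively generated if and only if its dual is an exterior algebra, and this property passes to sub-Hopf algebras and quotients. It is polynomial if it has no nilpotent elements.

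Consider the fibration $X'\to X\to K=K(\pi_aF,a)$, where $X=\Omega^\infty F$ and $X'=\Omega^\infty\tau_{\ge a+1}F$. By \cite{Serre}, $H^*K$ is polynomial on primitive generators whose degrees are sums of $a$ powers of two. Let $I$ be the image and $J$ the Hopf kernel of $H^*K\to H^*X$. Both are primitively generated. Their primitives lie in degrees $d$ with $\alpha(d)\le a$, and $J$ is polynomial.

The Eilenberg--Moore spectral sequence converging to $H^*X'$ is a spectral sequence of Hopf algebras (see \cite{Smith}), with
$$
E_2=\Tor_{H^*K}(H^*X,\F)\cong(H^*X\otimes_I\F)\otimes\Tor_J(\F,\F).
$$
The last factor is an exterior algebra on classes of filtration $-1$ and total degrees $d-1$, where $d$ runs through the degrees of the generators of $J$. Thus $E_2$ is generated in filtrations $0$ and $-1$, and the spectral sequence collapses.

It follows that the Hopf kernel of $H^*X\to H^*X'$ is $I$. Its dual is the cokernel in the statement, and it has the stated form. The Hopf cokernel of $H^*X\to H^*X'$ has associated graded $\Tor_J(\F,\F)$. It is generated by its classes of filtration $-1$, which are primitive. So its dual, the kernel in the statement, is an exterior algebra. Comparing Poincar\'e series shows that its generators have the degrees $d-1$ above.
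\end{proof}

For $r+1\le a\le w$ put
$$
h_j^a(F)=\cof\bigl(\partial h_j(\tau_{\ge a+1}F)\to\partial h_j(\tau_{\ge a}F)\bigr),
$$
and put $h_j^{w+1}(F)=\partial h_j(\tau_{\ge w+1}F)$. These functors are the layers of $\partial h_j$, and $h_j^a$ factors through $\tau_{\ge a}$. Let $s_a(j)$ be the least $i\ge0$ with $\alpha(j+i)\le a$.

\begin{lemma}\label{lemma:conn}
For $a\le w$ the functor $h_j^a$ is $s_a(j)$-connective.
\end{lemma}

\begin{proof}
Let $A_0$ and $A_1$ be the kernel and cokernel in Lemma \ref{lemma:Hopf}, applied to $\tau_{\ge a}F$. By (i), $h_j^a(F)$ is an extension of $\Sigma\partial_jA_0$ and $\partial_jA_1$. By (ii), the second term vanishes unless $\alpha(j)\le a$, that is, unless $s_a(j)=0$.

A generator of $A_0$ of degree $d$ contributes to the first term only if $j=2^ed$. Its contribution is then $2^e$-connective. In this case $\alpha(j+2^e)=\alpha(d+1)\le a$, so $2^e\ge s_a(j)$.
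\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:vanishing}]
We must show that $\Nat(h_j,P)$ is $(-s-1)$-truncated. This property of the second variable is preserved by limits and extensions. Functors of weight at most $w$ are closed under subfunctors, quotients and finite sums. They satisfy $\cro_pP=0$ for $p>w$.

We use induction on the \emph{degree} of $P$, the largest $p$ with $\cro_pP\ne0$. If $P$ is constant, then $\Nat(h_j,P)=0$ because $h_j(0)=0$.

Let $P$ have degree $p\ge1$. Then $B=\cro_pP$ is additive in each variable. The functor $P_1(F)=B(F,\dots,F)$ has weight at most $w$ and carries an action of the symmetric group $\Sigma_p$. The diagonal $F\to F^{\oplus p}$ induces a map $P\to P_1^{h\Sigma_p}$. This map is an equivalence on $p$-th cross effects, since $\cro_pP_1$ is coinduced from $B$. Its fibre is therefore $0$-truncated, with homotopy groups of weight at most $w$ and degree less than $p$. Only finitely many of these groups matter in the range considered. By induction it remains to treat $P_1$.

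The diagonal $\A\to\A^p$ is left adjoint to the direct sum. By \eqref{eq:adj} and the K\"unneth formula,
$$
\Nat(h_j,P_1)\simeq\prod_{j_1+\dots+j_p=j}\Nat(h_{j_1}\boxtimes\dots\boxtimes h_{j_p},\,B),
$$
where $\boxtimes$ is the external tensor product over $\F$. Factors with some $j_i=0$ vanish, because $B$ is zero when one of its arguments is zero. For the other factors apply $\partial$ in each variable. This does not change $B$, so every map $\boxtimes_ih_{j_i}\to\Sigma^{e}B$ factors through $\boxtimes_i\partial h_{j_i}$.

The last functor has layers $\boxtimes_ih_{j_i}^{a_i}$. It suffices to show that for $e\le s$ every map from such a layer to $\Sigma^eB$ is null. There are two cases.

If $\sum a_i>w$, then $B$ vanishes on tuples of $a_i$-connective spectra. The layer factors through $\prod\tau_{\ge a_i}$, which is right adjoint to the inclusion of these tuples. So $\Nat(\boxtimes_ih_{j_i}^{a_i},B)=0$ by \eqref{eq:adj}.

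If $\sum a_i\le w$, put $s'=\sum s_{a_i}(j_i)$. Since $\alpha$ is subadditive,
$$
\alpha(j+s')\le\sum_i\alpha\bigl(j_i+s_{a_i}(j_i)\bigr)\le\sum_ia_i\le w .
$$
The hypothesis forces $s'>s$. By Lemma \ref{lemma:conn} the layer is $s'$-connective, while $\Sigma^eB$ is $s$-truncated. So every map between them is null.
\end{proof}

\end{document}
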